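\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Phase}{\textnormal{\textsc{Phase}}}
\newcommand{\Bid}{\textnormal{\textsc{Bid}}}

\title{Subcubic Query Algorithm for Walrasian Equilibrium\\ with Gross Substitutes}
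\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study markets with $n$ indivisible items and $m$ buyers whose gross substitutes valuations are given by value oracles. Kelso and Crawford~[Econometrica'82] proved that every such market has a Walrasian equilibrium. Polynomial-time algorithms were given by Murota~[SIDMA'96], Murota and Tamura~[JJIAM'03], and Nisan and Segal~[JET'06]. The fastest known algorithm, due to Paes Leme and Wong~[SODA'17 \& Math.\ Program.'20], makes $\tilde O(mn+n^3)$ queries.

We break the cubic barrier. For integer values bounded by $W$, we compute an exact equilibrium deterministically with $O(mn+n^{2.5}\log(nW))$ queries. This also gives a subcubic algorithm for valuated matroid intersection. We further show that a $(1-\eps)$-approximation of the optimal welfare can be found with $O(mn\,\eps^{-4}\log(mn/\eps))$ queries. For constant $\eps$, this is optimal up to logarithmic factors, even for randomized algorithms and additive valuations.
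\end{abstract}

\section{Introduction}

Allocating indivisible items by means of prices is a basic problem in algorithmic game theory and discrete optimization. A \emph{Walrasian equilibrium} consists of a price for each item and an allocation in which every buyer receives a favorite bundle at those prices. Such an allocation maximizes the total value, or \emph{welfare}, and the prices certify this.

The theory begins with Kelso and Crawford~\cite{KC82}, who introduced \emph{gross substitutes} valuations. They proved that an equilibrium exists for these valuations by analyzing an ascending auction, whose running time is pseudo-polynomial. The class contains additive, unit-demand, and weighted matroid rank valuations. Gul and Stacchetti~\cite{GS99} showed that it is a maximal class, among those containing the unit-demand valuations, for which existence is guaranteed.

Gross substitutes valuations have no succinct description in general. They are therefore accessed through \emph{value oracles}, and algorithms are compared by their numbers of queries. We write $m$ for the number of buyers, $n$ for the number of items, and $W$ for the largest absolute value of a bundle.

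Murota~\cite{Mur96} gave a polynomial-time algorithm for the intersection of valuated matroids, a notion due to Dress and Wenzel~\cite{DW92}. Gross substitutes valuations coincide with the closely related $\mathrm{M}^\natural$-concave functions, as Fujishige and Yang~\cite{FY03} later proved. Murota's algorithm and that of Murota and Tamura~\cite{MT03} thus compute an equilibrium, using $\tilde O(mn^3)$ queries according to the analysis in~\cite{PW20}.\footnote{We use $\tilde O$ to suppress factors polylogarithmic in $m$, $n$, and $W$.} Nisan and Segal~\cite{NS06} obtained a different polynomial-time algorithm from linear programming.

Paes Leme and Wong~\cite{PW20} reduced the number of queries to $\tilde O(mn+n^3)$. They reached this bound in two ways, by a cutting-plane method and by a combinatorial algorithm. Both have roughly $n$ iterations with roughly $n^2$ queries each. Valuated matroid intersection has the same bottleneck: Murota's bound of $O(nr^2)$ evaluations for rank $r$ is cubic when $r=\Theta(n)$, and it is still the bound used in current work~\cite{KS26}.

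Paes Leme and Wong emphasized the importance of improving the running time. To our knowledge, it has remained open whether an equilibrium can be found with $O(n^{3-c}\operatorname{polylog}W)$ value queries for some constant $c>0$, even when there are only two buyers.

\subsection{Our Results}

Our main theorem answers this question affirmatively. Table~\ref{tab:results} compares our bounds with earlier ones.

\begin{theorem}\label{thm:exact}
For integer-valued gross substitutes valuations, a Walrasian equilibrium can be computed deterministically with $O(mn+n^{2.5}\log(nW))$ value queries and $O(mn+n^{2.5}\log(nW)\log(2m))$ additional arithmetic operations.
\end{theorem}

The algorithm also applies when some bundles are forbidden, which gives the following consequence.

\begin{corollary}\label{cor:vmi}
Given two integer-valued valuated matroids on $n$ elements and a common base, a common base maximizing the sum of the two valuations can be found deterministically with $O(n^{2.5}\log(nW))$ evaluations.
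\end{corollary}

We do not know whether the exponent $2.5$ is optimal. Unlike the combinatorial algorithms of~\cite{Mur96,PW20}, our algorithm is only weakly polynomial.

For approximate welfare maximization, we determine the query complexity up to logarithmic factors. An ascending auction that computes demands greedily spends up to $n$ queries per item acquired, which is quadratic in $n$ already for two buyers. We show that a nearly-linear number suffices.

\begin{theorem}\label{thm:approx}
Let $0<\eps<1$. For real-valued monotone gross substitutes valuations with $v_i(\emptyset)=0$, an allocation with at least $1-\eps$ times the optimal welfare can be computed deterministically with $O(mn\,\eps^{-4}\log(mn/\eps))$ value queries.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $m\ge100$. A randomized algorithm whose expected welfare is at least half of the optimum, for all nonnegative real additive valuations, makes $\Omega(mn/\log(mn))$ value queries in the worst case.
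\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Reference} & \textbf{Guarantee} & \textbf{Value queries}\\
\midrule
Kelso and Crawford~\cite{KC82} & exact & pseudo-polynomial\\
Murota~\cite{Mur96}; Murota and Tamura~\cite{MT03} & exact & $\tilde O(mn^3)$\\
Nisan and Segal~\cite{NS06} & exact & polynomial\\
Paes Leme and Wong~\cite{PW20} & exact & $\tilde O(mn+n^3)$\\
Theorem~\ref{thm:exact} & exact & $O(mn+n^{2.5}\log(nW))$\\
\midrule
Theorem~\ref{thm:approx} & $1-\eps$ & $O(mn\,\eps^{-4}\log(mn/\eps))$\\
Theorem~\ref{thm:lower} & $1/2$ & $\Omega(mn/\log(mn))$\\
\bottomrule
\end{tabular}
\caption{Query bounds for markets with $m$ gross substitutes buyers and $n$ items. The last two rows concern approximation of the optimal welfare.}
\label{tab:results}
\end{table}

\subsection{Additional Related Work}

Auctions with a decreasing bid increment go back to Bertsekas~\cite{Ber88}. For the assignment problem, Gabow and Tarjan~\cite{GT89} showed that $O(\sqrt n)$ passes suffice at each scale. Orlin and Ahuja~\cite{OA92} obtained the same bound by stopping an auction early and finishing with shortest paths. Fujishige and Zhang~\cite{FZ95} and Shigeno and Iwata~\cite{SI95} brought cost scaling and auctions to weighted matroid intersection. Theorem~\ref{thm:exact} uses this two-stage schedule for nonlinear valuations. Scaling for general $\mathrm M$-convex problems was studied by Iwata and Shigeno~\cite{IS02}, with the aim of polynomial running time on integer lattices.

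For matroid intersection with linear weights, $(1-\eps)$-approximations with nearly-linear query complexity were recently given by Huang and Kobayashi~\cite{HK26} and Terao~\cite{Ter26a}. They locate exchanges by binary search with a rank or independence oracle. We know of no such search for a general gross substitutes valuation.

The proof of Theorem~\ref{thm:approx} uses the decreasing thresholds of Badanidiyuru and Vondr\'ak~\cite{BV14}, bid increments proportional to value as in Zheng and Henzinger~\cite{ZH23}, and a bound on the number of rounds in the style of Assadi, Liu, and Tarjan~\cite{ALT21}. For a single gross substitutes function under a cardinality constraint, Kupfer, Qian, Balkanski, and Singer~\cite{KQBS20} obtained a $(1-\eps)$-approximation from approximately greedy choices.

\section{Preliminaries}

\subparagraph*{Basic Notation.}
The set of items is $N$, with $|N|=n\ge2$, and the buyers are $1,\dots,m$. We add a \emph{null item} $0$ and put $N_0=N\cup\{0\}$. For $X\subseteq N$ and $y\in N$, the sets $X\cup\{y\}$ and $X\setminus\{y\}$ are written $X+y$ and $X-y$. By convention, $X+0=X-0=X$. The marginal value of $y$ is $v(y\mid X)=v(X+y)-v(X)$.

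The unit vectors of $\R^{N_0}$ are $e_y$, and $\one_Z=\sum_{y\in Z}e_y$. We encode a bundle $X\subseteq N$ by
\[
\chi_X=\one_X-|X|\,e_0 .
\]
The coordinates of $\chi_X$ sum to zero, and $\sum_i\chi_{X_i}=\chi_N$ if and only if $X_1,\dots,X_m$ partition $N$.

\subparagraph*{Gross Substitutes Valuations.}
Let $v\colon2^N\to\R\cup\{-\infty\}$ have a nonempty domain $\dom v=\{X\mid v(X)>-\infty\}$. We call $v$ a \emph{gross substitutes valuation} if it has the following property.

\begin{description}
\item[(Exchange property)] For all $X,Y\in\dom v$ and $x\in N_0$ with $\chi_X(x)>\chi_Y(x)$, there is $y\in N_0$ with $\chi_X(y)<\chi_Y(y)$ such that
\[
v(X)+v(Y)\le v(X-x+y)+v(Y+x-y).
\]
\end{description}

This is the definition of $\mathrm M^\natural$-concavity~\cite{Mur03}; its equivalence with the condition of Kelso and Crawford is proved in~\cite{FY03}. The property is preserved when a linear function is added to $v$. A \emph{valuated matroid} is such a function whose domain consists of sets of equal size, called \emph{bases}.

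The value $-\infty$ is needed only for Corollary~\ref{cor:vmi}. In Sections~\ref{sec:overview}--\ref{sec:main}, all finite values are integers of absolute value at most $W$, where $W\ge1$.

\subparagraph*{Prices and Demand.}
A price vector is a vector $q\in\R^{N_0}$. The \emph{utility} of a bundle $X$ is
\[
v(X)-\ip{q}{\chi_X}=v(X)-\sum_{y\in X}(q_y-q_0).
\]
Thus item $y$ actually costs $q_y-q_0$, and raising $q_0$ makes all items cheaper at once. A bundle is \emph{demanded at $q$} if it maximizes the utility.

\subparagraph*{Problem.}
Buyer $i$ has a gross substitutes valuation $v_i$. We seek a Walrasian equilibrium, that is, a partition $(B_1,\dots,B_m)$ of $N$ and a price vector $p$ such that each $B_i$ is demanded by buyer $i$ at $p$. Summing the buyers' inequalities shows that the partition maximizes $\sum_iv_i(B_i)$. As in~\cite{PW20}, all items are allocated and prices may have any sign. To require nonnegative prices and allow unsold items at price zero, add a buyer whose valuation is identically zero.

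\subparagraph*{Oracles.}
A value query specifies a buyer $i$ and a bundle $X$, and returns $v_i(X)$.

\subsection{Basic Facts on Gross Substitutes}

An \emph{exchange} of $D\in\dom v$ is a pair $(x,y)$ with $x\in D\cup\{0\}$, $y\in N_0\setminus D$, and $x\ne y$. It turns $D$ into $D-x+y$, whose vector is $\chi_D-e_x+e_y$. Additions and deletions are the exchanges involving the null item. The \emph{slack} of the exchange at $q$ is the resulting loss of utility,
\[
s(x,y)=q_y-q_x-\bigl(v(D-x+y)-v(D)\bigr)\ \in\ \R\cup\{+\infty\}.
\]

\begin{fact}[{\cite[Theorems~6.26 and 6.19]{Mur03}}]\label{fact:gs}
Let $v$ be a gross substitutes valuation.
\begin{enumerate}[(a)]
\item A bundle $D\in\dom v$ is demanded at $q$ if and only if all its exchanges have nonnegative slack.
\item If $v$ is finite, then it is submodular: $v(y\mid X)\ge v(y\mid Y)$ for $X\subseteq Y$ and $y\notin Y$.
\end{enumerate}
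\end{fact}

The next observation is immediate from the definition of demand.

\begin{observation}\label{obs:mono}
A demanded bundle $D$ remains demanded if we raise the prices of items in $N\setminus D$ or lower the prices of items in $D$.
\end{observation}

When the price of an item in the bundle rises, one exchange restores optimality.

\begin{lemma}\label{lem:raise}
Let $D$ be demanded at $q$, and let $x\in D\cup\{0\}$. Among the exchanges with first entry $x$, let $(x,y)$ have the minimum slack $s$.
\begin{enumerate}[(a)]
\item For every real $t$ with $0\le t\le s$, the bundle $D$ is demanded at $q+te_x$.
\item If $s<\infty$, then $D-x+y$ is demanded at $q+se_x$. If also $x\ne0$, it is demanded at $q+te_x$ for every $t\ge s$.
\end{enumerate}
If there is no such exchange, then \textup{(a)} holds with $s=\infty$.
\end{lemma}

\begin{proof}
Raising $q_x$ by $t$ lowers by $t$ the slack of each exchange with first entry $x$, and lowers no other slack. Hence (a) follows from Fact~\ref{fact:gs}(a). At $t=s$, the bundles $D$ and $D-x+y$ have equal utility, so both are demanded. If $x\ne0$, then $x\notin D-x+y$, and Observation~\ref{obs:mono} applies to any further increase.
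\end{proof}

\section{Technical Overview: Comparison with the Algorithm of Paes Leme and Wong}\label{sec:overview}

\subparagraph*{The Algorithm of Paes Leme and Wong.}
The combinatorial algorithms of~\cite{Mur96,PW20} keep the buyers' bundles optimal and correct the allocation along shortest paths in an exchange graph. Each path corrects one unit of imbalance. A single exchange can change every slack of the buyer involved, so the graph is rebuilt with up to $\Theta(n^2)$ queries. This happens $n$ times.

\subparagraph*{Our Scaling Auction.}
We scale the accuracy of the prices and leave the valuations unchanged, since rounding their values may destroy the exchange property. A partition $(B_1,\dots,B_m)$ of $N$ and a vector $p$ form a \emph{$\delta$-equilibrium} if
\[
B_i\text{ is demanded by buyer $i$ at }p-\delta\one_{B_i}\qquad\text{for every }i.
\]
Each buyer is exactly optimal after a discount of $\delta$ on its own items. Keeping exact optimality lets us apply Lemma~\ref{lem:raise} repeatedly without accumulating error.

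A phase turns a $2\delta$-equilibrium into a $\delta$-equilibrium. It first runs an auction in which a buyer answers the loss of an item by a single exchange, found with $O(n)$ queries. We allow only $L=\lceil\sqrt n\rceil$ bids on each item, so the auction makes $O(n^2L)$ queries. A comparison with the previous equilibrium shows that only $O(n/L)$ units of imbalance remain. Shortest paths remove them with $O(n^3/L)$ queries.

Two devices keep the cost of a phase independent of $m$. First, a price increase is not passed on immediately to every buyer who wants the item. Each such buyer keeps an outdated \emph{quote} until it is served, so a bid creates at most one new task. Second, unwanted items are placed by raising the price of the null item. All coordinates of $p$ then move in the same direction, and the buyer who first wants another item can be read from a table of marginal values. Paes Leme and Wong also reuse marginal values to confine the dependence on $m$ to the term $mn$.

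\section{Our Scaling Auction Algorithm}

\subsection{Parameters and Initialization}\label{sec:init}

Set $L=\lceil\sqrt n\rceil$. We start from a partition with $B_i\in\dom v_i$ for all $i$. For finite valuations, we may give all items to buyer~1. We evaluate all exchanges of these bundles using $O(mn+n^2)$ queries. Let $G$ be the maximum of $1$ and all the differences $v_i(B_i-x+y)-v_i(B_i)$, so that $G\le2W$.

Put $p_0=0$ and $p_y=G$ for $y\in N$. With $q=p-2G\one_{B_i}$, every exchange $(x,y)$ of $B_i$ has $q_y-q_x\ge G$. By Fact~\ref{fact:gs}(a), we have a $2G$-equilibrium.

Throughout the algorithm, we keep a \emph{marginal table} containing $v_i(y\mid D_i)$ for every buyer $i$ and item $y\notin D_i$, where $D_i$ is the current bundle of $i$. The queries above initialize it. Whenever a bundle changes, we refresh that buyer's row with $O(n)$ queries. The table does not depend on prices and is carried from one phase to the next.

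\subsection{One Phase}

Algorithm~\ref{alg:phase} starts from a $2\delta$-equilibrium $(B_1,\dots,B_m;\bar p)$. Its auction stage maintains the following objects.

\begin{description}
\item[$p$ and $h$.] The current price vector and its increase $h=p-\bar p$.
\item[$D_i$.] The bundle that buyer $i$ currently wants. These bundles may overlap.
\item[$S_i\subseteq D_i$.] The items that buyer $i$ currently \emph{owns}.
\item[Requests.] The pairs $(i,y)$ with $y\in D_i\setminus S_i$. A request stores a number, its \emph{quote}, and is either \emph{open} or \emph{closed}.
\end{description}

The \emph{personal price vector} $q^i$ of buyer $i$ is defined by
\[
q^i_y=\begin{cases}
p_y-\delta & \text{if } y\in S_i,\\
\text{the quote of }(i,y) & \text{if } y\in D_i\setminus S_i,\\
p_y & \text{if } y\in N_0\setminus D_i.
\end{cases}
\]
We write $s_i(x,y)$ for the slack of an exchange of $D_i$ at $q^i$. The \emph{excess vector} is
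\[
b=\sum_{i=1}^m\chi_{D_i}-\chi_N .
\]
For an item $y$, the entry $b_y$ is the number of buyers who want $y$, minus one. For the null item, $b_0=n-\sum_i|D_i|$. The entries of $b$ sum to zero, and the \emph{imbalance} is the sum of the positive ones.

\begin{algorithm}[t]
\caption{$\Phase(B_1,\dots,B_m;\bar p;\delta)$}\label{alg:phase}
\begin{algorithmic}[1]
\Require a $2\delta$-equilibrium $(B_1,\dots,B_m;\bar p)$
\State $p\gets\bar p$;\quad $D_i\gets B_i$ and $S_i\gets\emptyset$ for all $i$
\State make each $(i,x)$ with $x\in B_i$ an open request with quote $\bar p_x-2\delta$
\While{an open request exists, or both $b_0>0$ and $h_0<L\delta$}\label{ln:auction} \Comment{auction stage}
  \If{an open request $(i,x)$ exists} \Comment{request step}
    \State find an exchange $(x,y)$ of $D_i$ minimizing $s_i(x,y)$
    \If{$p_x-q^i_x\le s_i(x,y)$} $\Bid(i,x)$
    \Else
      \State $D_i\gets D_i-x+y$
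      \If{$y\ne0$} $\Bid(i,y)$ \EndIf
    \EndIf
  \Else \Comment{null step}
    \State find $i$ and $y\in N\setminus D_i$ minimizing $s=s_i(0,y)$, using the marginal table
    \If{$h_0+s\ge L\delta$} $p_0\gets\bar p_0+L\delta$ \label{ln:cap}
    \Else
      \State $p_0\gets p_0+s$;\quad $D_i\gets D_i+y$;\quad $\Bid(i,y)$
    \EndIf
  \EndIf
\EndWhile
\While{$b\ne0$} \Comment{augmentation stage}
  \State update $p$ and $D_1,\dots,D_m$ as in Claim~\ref{clm:augment}
\EndWhile
\State \Return $(D_1,\dots,D_m;p)$
\Statex
\Procedure{Bid}{$i,y$}
  \State set the quote of $(i,y)$ to $p_y$ \label{ln:quote}
  \If{$h_y\ge L\delta$} mark $(i,y)$ as closed
  \Else \Comment{successful bid}
    \If{$y\in S_j$ for some $j$}
      \State $S_j\gets S_j-y$;\quad make $(j,y)$ an open request with quote $p_y-\delta$
    \EndIf
    \State $S_i\gets S_i+y$;\quad $p_y\gets p_y+\delta$
  \EndIf
\EndProcedure
\end{algorithmic}
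\end{algorithm}

In a request step, buyer $i$ learns the current price of $x$. It then keeps $x$, replaces it, or drops it. A null step occurs when fewer than $n$ items are wanted in total. It makes all items cheaper until some buyer wants one more. In both steps, the buyer bids at once on the item it has chosen, unless that item has already received $L$ bids.

\subsection{The Whole Algorithm}

Algorithm~\ref{alg:main} halves $\delta$ until it is below $1/(n+1)$, and then rounds the prices to integers.

\begin{algorithm}[t]
\caption{Scaling auction}\label{alg:main}
\begin{algorithmic}[1]
\State construct the $2G$-equilibrium $(B_1,\dots,B_m;p)$ of Section~\ref{sec:init};\quad $\delta\gets2G$
\While{$\delta\ge1/(n+1)$}
  \State $\delta\gets\delta/2$;\quad $(B_1,\dots,B_m;p)\gets\Phase(B_1,\dots,B_m;p;\delta)$
\EndWhile
\State choose $\theta$ so that the fractional part of $p_y+\theta$ is at least $\delta$ for every $y\in N_0$
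\State $\pi_y\gets\lfloor p_y+\theta\rfloor$ for every $y\in N_0$
\State \Return $(B_1,\dots,B_m;\pi)$
\end{algorithmic}
\end{algorithm}

\subsection{Invariants and Query Complexity of the Auction Stage}

\begin{lemma}[Invariants]\label{lem:inv}
The following statements hold whenever the condition in Line~\ref{ln:auction} is tested.
\begin{enumerate}[(a)]
\item Each $D_i$ is demanded by buyer $i$ at $q^i$, and each request $(i,y)$ has quote at most $p_y$.
\item The sets $S_i\subseteq D_i$ are pairwise disjoint, $b_0\ge0$, and $h_y=0$ for every item $y$ without an owner.
\item Each closed request $(i,y)$ has quote $p_y$ and satisfies $h_y\ge L\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially $q^i=\bar p-2\delta\one_{B_i}$ and $b=h=0$, so all three statements hold.

(a) Consider an iteration up to and including Line~\ref{ln:quote}, if that line is reached. A request step raises $q^i_x$ to $p_x$ and changes no other personal price. By Lemma~\ref{lem:raise} with $t=p_x-q^i_x\ge0$, the resulting bundle is demanded. A null step raises the null coordinate of every $q^j$ by an amount that is at most every slack $s_j(0,y)$. All bundles remain demanded by Lemma~\ref{lem:raise}(a). If $D_i$ is enlarged, the new bundle is demanded by Lemma~\ref{lem:raise}(b).

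Now consider a successful bid on $y$. It does not change the personal price of $y$ for the bidder, the previous owner, or any other buyer requesting $y$. Every remaining buyer has $y$ outside its bundle and sees its price rise, so Observation~\ref{obs:mono} applies. A quote never exceeds the current price when it is set, and prices never fall.

(b) An item leaves $D_i$ only through an open request of $i$, so it is not in $S_i$ at that time. A successful bid removes the item from its previous owner. An item's price changes only in a successful bid, after which it has an owner for the rest of the stage. Finally, $b_0$ decreases only in a null step, by one, and such a step requires $b_0>0$.

(c) Both statements hold when the request is closed. After that, no bid on $y$ succeeds, so $p_y$ stays fixed. The request is not processed again.
\end{proof}

\begin{lemma}[Cost of the auction stage]\label{lem:cost}
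The auction stage has at most $2n(L+1)+1$ iterations and makes $O(n^2L)$ queries.
\end{lemma}

\begin{proof}
Each item receives at most $L$ successful bids, and each of them creates at most one open request. There are $n$ open requests initially, and every request step disposes of one. Hence there are at most $n(L+1)$ request steps.

The assignment in Line~\ref{ln:cap} is executed at most once. Every other null step decreases $b_0$ by one. The value $b_0$ starts at zero, stays nonnegative, and increases by at most one per request step. Hence there are at most $n(L+1)+1$ null steps.

A request step evaluates $O(n)$ exchanges. A null step needs no queries to make its choice, since $s_i(0,y)=p_y-p_0-v_i(y\mid D_i)$. Each step changes at most one bundle, whose row in the marginal table costs $O(n)$ queries.
\end{proof}

\section{Analysis of One Phase}

\begin{lemma}[Phase lemma]\label{lem:phase}
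Given a $2\delta$-equilibrium and its marginal table, $\Phase$ returns a $\delta$-equilibrium and its marginal table using $O(n^{2.5})$ queries.
\end{lemma}

\subparagraph*{Notation.}
When the auction stage ends, all requests are closed. Lemma~\ref{lem:inv}(c) then gives
\begin{equation}\label{eq:personal}
q^i=p-\delta\one_{S_i}\qquad\text{for every }i.
\end{equation}
During the augmentation stage, we keep the sets $S_i$ fixed and use~\eqref{eq:personal} as the definition of $q^i$. We no longer require $S_i\subseteq D_i$.

Let $\cD_i$ be the set of vectors $\chi_X$ such that buyer $i$ demands $X$ at $q^i$. The exchange property, applied to the utility, gives the following: if $\alpha,\beta\in\cD_i$ and $\alpha_x>\beta_x$, then there is $y$ with $\alpha_y<\beta_y$ such that
\begin{equation}\label{eq:demand-exchange}
\alpha-e_x+e_y\in\cD_i\qquad\text{and}\qquad\beta+e_x-e_y\in\cD_i.
\end{equation}
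A pair $(x,y)$ of distinct elements of $N_0$ is \emph{tight for $i$} if $\chi_{D_i}-e_x+e_y\in\cD_i$. When $D_i$ is demanded, these pairs are exactly its exchanges of slack zero.

\subparagraph*{Plan of the Proof of Lemma~\ref{lem:phase}.}
Claim~\ref{clm:excess} shows that the auction leaves an imbalance of $O(\sqrt n)$. Claims~\ref{clm:path} and~\ref{clm:augment} show how to remove one unit with $O(n^2)$ queries. The last two claims are a version of the augmenting step of Murota~\cite{Mur96}. We prove them in the form needed here, with several buyers and a null item.

\begin{claim}\label{clm:excess}
At the end of the auction stage, the imbalance is at most $3n/L$.
\end{claim}

\begin{proof}
Buyer $i$ demands $D_i$ at $p-\delta\one_{S_i}$ and demands $B_i$ at $\bar p-2\delta\one_{B_i}$. Compare the two bundles at each of these price vectors and add the inequalities. The values cancel, leaving
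\[
\ip{h-\delta\one_{S_i}+2\delta\one_{B_i}}{\ \chi_{D_i}-\chi_{B_i}}\le0 .
\]
It follows that $\ip{h}{\chi_{D_i}-\chi_{B_i}}\le\delta|S_i|+2\delta|B_i|$. The sets $B_i$ partition $N$ and the sets $S_i$ are disjoint, so summing over $i$ gives
\[
\ip{h}{b}\le3\delta n .
\]

Suppose $b_y<0$. Then $y\ne0$ by Lemma~\ref{lem:inv}(b), and no buyer wants $y$. Thus $y$ has no owner and $h_y=0$.

Suppose $b_y>0$. If $y$ is an item, at least two buyers want it and at most one owns it. There is therefore a closed request for $y$, and $h_y\ge L\delta$. If $y=0$, the same inequality holds because the loop has ended.

Hence $\ip{h}{b}$ is at least $L\delta$ times the imbalance, which proves the claim.
\end{proof}

\begin{claim}\label{clm:path}
Suppose each $D_i$ is demanded at $q^i$. Let $x_0,\dots,x_\ell\in N_0$ be distinct, and let $(x_{a-1},x_a)$ be tight for buyer $i_a$ for $a=1,\dots,\ell$. Assume that no pair $(x_a,x_c)$ with $c\ge a+2$ is tight for any buyer. Then the exchanges $D_{i_a}\gets D_{i_a}-x_{a-1}+x_a$ can be performed in the order $a=1,\dots,\ell$, and all bundles remain demanded.
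\end{claim}

\begin{proof}
Put $\cD=\cD_{i_1}$, $z=\chi_{D_{i_1}}$, and $z'=z-e_{x_0}+e_{x_1}$. Both $z$ and $z'$ belong to $\cD$, whereas
\begin{equation}\label{eq:noshort}
z-e_{x_0}+e_{x_c}\notin\cD\qquad(c\ge2).
\end{equation}
We show that, for $1\le a<c\le\ell$,
\[
z-e_{x_a}+e_{x_c}\in\cD\quad\Longleftrightarrow\quad z'-e_{x_a}+e_{x_c}\in\cD .
\]
The hypotheses then hold for $x_1,\dots,x_\ell$ after the first exchange, and the claim follows by induction.

Suppose $\beta=z-e_{x_a}+e_{x_c}\in\cD$. The vector $z'-\beta$ is positive at $x_a$ and negative only at $x_0$ and $x_c$. Apply~\eqref{eq:demand-exchange} to $z'$, $\beta$, and $x_a$. The choice $y=x_0$ would give $\beta+e_{x_a}-e_{x_0}=z-e_{x_0}+e_{x_c}\in\cD$, contradicting~\eqref{eq:noshort}. Thus $y=x_c$, and $z'-e_{x_a}+e_{x_c}\in\cD$.

Conversely, suppose $\beta=z'-e_{x_a}+e_{x_c}\in\cD$. By~\eqref{eq:noshort}, we have $a>1$. The vector $z-\beta$ is positive at $x_0$ and negative only at $x_1$ and $x_c$. Apply~\eqref{eq:demand-exchange} to $z$, $\beta$, and $x_0$. By~\eqref{eq:noshort}, we must have $y=x_1$. Therefore $\beta+e_{x_0}-e_{x_1}=z-e_{x_a}+e_{x_c}\in\cD$.
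\end{proof}

\begin{claim}\label{clm:augment}
Suppose each $D_i$ is demanded at $q^i$, $b_0\ge0$, and $b\ne0$. With $O(n^2)$ queries, we can update the prices, the bundles, and the marginal table so that the imbalance decreases by one and the first two conditions still hold.
\end{claim}

\begin{proof}
Form a directed graph on $N_0$. For each buyer $i$ and each exchange $(x,y)$ of $D_i$ with finite slack, include an arc $(x,y)$ of length $s_i(x,y)\ge0$. The arcs leaving $0$ are known from the marginal table. The others cost $O(n\sum_i|D_i|)=O(n^2)$ queries, because $\sum_i|D_i|=n-b_0\le n$.

Let $P=\{y\mid b_y>0\}$ and $Q=\{y\mid b_y<0\}$. Both sets are nonempty. We first show that $Q$ is reachable from $P$. Let $Z$ be the set of vertices reachable from $P$. No arc leaves $Z$, so adding $t\one_Z$ to the prices lowers no finite slack. Thus $D_i$ is demanded at $q^i+t\one_Z$ for every $t\ge0$. Comparing it with $B_i\in\dom v_i$ as $t\to\infty$ gives $\ip{\one_Z}{\chi_{D_i}}\le\ip{\one_Z}{\chi_{B_i}}$. Summing over $i$ gives $\sum_{y\in Z}b_y\le0$. Since $P\subseteq Z$, the set $Z$ meets $Q$.

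Let $d(y)$ be the distance from $P$ to $y$, and let $d^*=\min_{y\in Q}d(y)$. Raise each $p_y$ by
\[
\phi_y=\max\{0,\,d^*-d(y)\}.
\]
For an arc $(x,y)$ of length $s$, the inequality $d(y)\le d(x)+s$ implies $s+\phi_y-\phi_x\ge0$. All bundles therefore remain demanded, by Fact~\ref{fact:gs}(a). On a shortest path from $P$ to $Q$, all arcs become tight.

Choose a path of tight arcs from $P$ to $Q$ with as few arcs as possible. It satisfies the hypotheses of Claim~\ref{clm:path}, so we may perform its exchanges. This subtracts one from a positive entry of $b$, adds one to a negative entry, and leaves the others unchanged. In particular, $b_0$ stays nonnegative. The path has at most $n$ arcs, so refreshing the marginal table costs $O(n^2)$ queries.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
By Claims~\ref{clm:excess} and~\ref{clm:augment}, the augmentation stage ends after at most $3n/L$ iterations. Together with Lemma~\ref{lem:cost}, this gives $O(n^2L+n^3/L)=O(n^{2.5})$ queries.

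At the end $b=0$, so the bundles $D_i$ partition $N$. Each $D_i$ is demanded at $p-\delta\one_{S_i}$. Passing to $p-\delta\one_{D_i}$ raises prices on $S_i\setminus D_i$ and lowers prices on $D_i\setminus S_i$. By Observation~\ref{obs:mono}, the output is a $\delta$-equilibrium.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

The following statement implies Theorem~\ref{thm:exact}.

\begin{theorem}\label{thm:core}
Given a partition with $B_i\in\dom v_i$ for all $i$, Algorithm~\ref{alg:main} returns a Walrasian equilibrium with integer prices, within the bounds of Theorem~\ref{thm:exact}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:phase}, the loop ends with a $\delta$-equilibrium for some $\delta<1/(n+1)$.

\subparagraph*{Correctness.}
Each $y\in N_0$ excludes a set of shifts $\theta\in[0,1)$ of measure $\delta$. Since $(n+1)\delta<1$, a valid shift exists, and sorting the fractional parts of the prices finds one.

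Let $(x,y)$ be an exchange of $B_i$ such that $g=v_i(B_i-x+y)-v_i(B_i)$ is finite. The $\delta$-equilibrium condition gives $p_y\ge p_x-\delta+g$. Since $g$ is an integer,
\[
\pi_y\ \ge\ \lfloor p_x+\theta-\delta\rfloor+g\ =\ \pi_x+g,
\]
where the equality uses the choice of $\theta$. Every exchange thus has nonnegative slack at $\pi$. By Fact~\ref{fact:gs}(a), each $B_i$ is demanded at $\pi$.

\subparagraph*{Query Complexity.}
Initialization uses $O(mn+n^2)$ queries. Since $G\le2W$, there are $O(\log(nW))$ phases, each using $O(n^{2.5})$ queries.

\subparagraph*{Running Time.}
Personal prices are stored implicitly, and a phase is initialized by visiting the at most $n$ buyers with nonempty bundles. For each item $y$, we keep the buyers with $y\notin D_i$ in a heap keyed by $v_i(y\mid D_i)$. Building the heaps takes $O(mn)$ time, and changing one bundle takes $O(n\log(2m))$ time. A null step inspects only the tops of the heaps.

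In an augmentation, a shortest arc $(0,y)$ belongs either to the buyer at the top of the heap for $y$ or to the unique buyer with $y\in S_i$. The other arcs $(0,y)$ can be ignored. The graph then has $O(n^2)$ arcs, so Dijkstra's algorithm and breadth-first search take $O(n^2)$ time. A phase therefore takes $O(n^{2.5}\log(2m))$ operations besides its queries.
\end{proof}

\subsection{Valuated Matroid Intersection}

\begin{proof}[Proof of Corollary~\ref{cor:vmi}]
Given valuated matroids $\omega_1,\omega_2$, put $v_1=\omega_1$ and $v_2(X)=\omega_2(N\setminus X)$. Since $\chi_{N\setminus X}=\chi_N-\chi_X$, the exchange property of $v_2$ for $(X,Y)$ is that of $\omega_2$ for $(N\setminus Y,N\setminus X)$. The given common base $B$ supplies the initial partition $(B,N\setminus B)$. The equilibrium found by Theorem~\ref{thm:core} maximizes $v_1(X)+v_2(N\setminus X)=\omega_1(X)+\omega_2(X)$.
\end{proof}

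\section{A Nearly-Linear Approximation Algorithm}\label{sec:approx}

We now prove Theorem~\ref{thm:approx}. In this section, the valuations are finite and monotone with $v_i(\emptyset)=0$, and $\OPT$ is the optimal welfare. The null item has price zero, and $q(X)=\sum_{y\in X}q_y$.

The exact algorithm spends $O(n)$ queries on each bid. Here a buyer makes many bids in one sweep over decreasing thresholds. Its choices are then only approximately greedy, so we must control the errors that accumulate as it buys and loses items.

\subsection{The Regret of a Bundle}

For a valuation $v$ and prices $q$, let $u(X)=v(X)-q(X)$. The \emph{regret} of $S$ is the utility lost by having to keep $S$:
\[
\rho(S,q)=\max_{X\subseteq N}u(X)-\max_{S\subseteq X\subseteq N}u(X).
\]

\begin{lemma}\label{lem:regret}
\leavevmode
\begin{enumerate}[(a)]
\item Removing an item from $S$ does not increase the regret.
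\item Raising the price of an item $y\notin S$ does not increase the regret.
\item If $y\in N\setminus S$ and $u(z\mid S)\le u(y\mid S)+\gamma$ for all $z\in N_0\setminus S$, then $\rho(S+y,q)\le\rho(S,q)+\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition.

(b) Let $u'$ be the utility after the increase. Let $X$ maximize $u$ among supersets of $S$, and let $Y$ maximize $u'$ among all bundles. It suffices to find $X'\supseteq S$ and $Y'$ with
\[
u(X)+u'(Y)\le u'(X')+u(Y').
\]
If $y\notin X$ or $y\in Y$, take $X'=X$ and $Y'=Y$. Otherwise the exchange property gives $z\in(Y\setminus X)\cup\{0\}$ with $u(X)+u(Y)\le u(X-y+z)+u(Y+y-z)$. Take $X'=X-y+z$ and $Y'=Y+y-z$. Then $X'\supseteq S$, and $u$ and $u'$ agree on $X'$ and on $Y$ because neither contains $y$.

(c) Taking $z=y$ shows that $\gamma\ge0$. Let $Y$ maximize $u$ among supersets of $S$. If $y\in Y$, the regret is unchanged. Otherwise the exchange property for $S+y$, $Y$, and $y$ gives $z\in(Y\setminus S)\cup\{0\}$ with
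\[
u(S+y)+u(Y)\le u(S+z)+u(Y+y-z).
\]
The bundle $Y+y-z$ contains $S+y$ and has utility at least $u(Y)-\gamma$.
\end{proof}

\subsection{The Algorithm}

Compute $\vmax=\max_{i,y}v_i(\{y\})\le\OPT$ using $mn$ queries. If $\vmax=0$, all bundles have value zero by submodularity. Otherwise, define thresholds $\Theta_t=\vmax(1+\eps^2)^{-t}$ for $t=0,\dots,K$, where $K$ is the first index with $\Theta_K\le\eps\vmax/(mn)$. Then $K=O(\eps^{-2}\log(mn/\eps))$.

\begin{algorithm}[t]
\caption{Threshold auction}\label{alg:approx}
\begin{algorithmic}[1]
\State $p\gets0$;\quad $S_i\gets\emptyset$ for all $i$
\For{each of $T=\lceil2/\eps^2\rceil$ rounds}
  \For{$i=1,\dots,m$} \Comment{turn of buyer $i$}
    \State $C_i\gets S_i$
    \For{$\Theta=\Theta_0,\dots,\Theta_K$}
      \For{each $y\in N\setminus S_i$}
        \If{$v_i(y\mid S_i)-p_y\ge\Theta$} \Comment{purchase of $y$}
          \State $a_y\gets v_i(y\mid S_i)$;\quad $p_y\gets p_y+\eps a_y$
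          \State remove $y$ from its owner, if any;\quad $S_i\gets S_i+y$
        \EndIf
      \EndFor
    \EndFor
  \EndFor
  \State record $(C_1,\dots,C_m)$
\EndFor
\State \Return the recorded allocation of largest welfare
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:approx}, each $C_i$ is contained in the bundle that $i$ held at the start of the round. The recorded bundles are therefore disjoint. Unassigned items may be given to any buyer, by monotonicity.

The \emph{size} of a purchase is the marginal value $a_y$ stored when it is made. Let $A_i$ be the total size of buyer $i$'s purchases over the whole execution. Define personal prices by $q^i_y=p_y-\eps a_y$ for $y\in S_i$, and $q^i_y=p_y$ otherwise. For an owned item, $q^i_y$ is its price just before the purchase. Hence $0\le q^i\le p$.

\begin{claim}\label{clm:volume}
At all times, $\sum_i\sum_{y\in S_i}a_y\le\OPT$. Moreover, $\sum_iA_i\le2\,\OPT/\eps$.
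\end{claim}

\begin{proof}
Order the items of $S_i$ by the times of their latest purchases. When $y$ was bought, buyer $i$ already held all items preceding $y$ in this order. By submodularity, $a_y$ is at most the marginal value of $y$ with respect to those items. Summing gives $\sum_{y\in S_i}a_y\le v_i(S_i)$. The first statement follows because the sets $S_i$ are disjoint.

Every item with a positive price has an owner. Its price before its latest purchase was at most $a_y$, so $p_y\le(1+\eps)a_y$. Thus $p(N)\le2\,\OPT$. At the end of the execution, $p(N)=\eps\sum_iA_i$.
\end{proof}

\begin{claim}\label{clm:turn}
At the end of any turn of buyer $i$, every $X\subseteq N$ satisfies
\[
v_i(X)-q^i(X)\le v_i(S_i)-q^i(S_i)+\eps^2A_i+n\Theta_K .
\]
\end{claim}

\begin{proof}
We track the regret of $S_i$ at $q^i$, which is initially zero. A purchase by another buyer may remove an item from $S_i$, and then raises the personal price of an item outside $S_i$. By Lemma~\ref{lem:regret}(a) and~(b), the regret does not increase.

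Suppose $i$ buys $y$ at threshold $\Theta$. This leaves $q^i$ unchanged. Just before the purchase, every item $z\notin S_i$ satisfies
\[
v_i(z\mid S_i)-p_z\le(1+\eps^2)\Theta .
\]
At the first threshold, this follows from $v_i(z\mid S_i)\le\vmax$. At a later threshold, $z$ was rejected at the preceding one. Since then its price has not changed and its marginal value has not increased. As $v_i(y\mid S_i)-p_y\ge\Theta>0$, Lemma~\ref{lem:regret}(c) applies with $\gamma=\eps^2\Theta\le\eps^2a_y$. Hence the regret never exceeds $\eps^2A_i$.

At the end of the turn, each item outside $S_i$ has marginal utility less than $\Theta_K$. By submodularity, no superset of $S_i$ has utility more than $n\Theta_K$ above that of $S_i$. Adding the bound on the regret proves the claim.
\end{proof}

We finish by choosing a round with little progress, bounding the optimum in terms of the larger bundles held after the turns, and returning the smaller bundles $C_i$. A comparison of this form appears in Terao's analysis of protected local search~\cite{Ter26b}.

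\begin{proof}[Proof of Theorem~\ref{thm:approx}]
By Claim~\ref{clm:volume}, some round has total purchase size at most $2\,\OPT/(\eps T)\le\eps\,\OPT$. Fix such a round. Let $H_i$ and $q^i$ be the bundle and personal prices of buyer $i$ at the end of its turn. Let $p$, $S_i$, and $a$ refer to the end of the round. The purchase sizes in a turn sum to the increase in the buyer's value, so
\begin{equation}\label{eq:quiet}
\sum_iv_i(H_i)\le\sum_iv_i(C_i)+\eps\,\OPT .
\end{equation}

After its turn, buyer $i$ can only lose items. Thus $S_i\subseteq H_i$, and $q^i_y=p_y-\eps a_y$ for $y\in S_i$. Personal prices are nonnegative and every item with a positive price has an owner. Claim~\ref{clm:volume} therefore gives
\begin{equation}\label{eq:paid}
\sum_iq^i(H_i)\ge\sum_iq^i(S_i)\ge p(N)-\eps\,\OPT .
\end{equation}

Let $(O_1,\dots,O_m)$ be an optimal partition. Prices never fall, so $q^i\le p$. By Claim~\ref{clm:turn},
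\begin{align*}
\OPT-p(N)&\le\sum_i\bigl(v_i(O_i)-q^i(O_i)\bigr)\\
&\le\sum_i\bigl(v_i(H_i)-q^i(H_i)\bigr)+\eps^2\sum_iA_i+mn\Theta_K .
\end{align*}
The last two terms are at most $2\eps\,\OPT$ and $\eps\,\OPT$. Substituting~\eqref{eq:quiet} and~\eqref{eq:paid} yields
\[
\sum_iv_i(C_i)\ge(1-5\eps)\,\OPT .
\]
The algorithm makes $O(Tmn(K+1))=O(mn\,\eps^{-4}\log(mn/\eps))$ queries. Running it with $\eps/5$ proves the theorem.
\end{proof}

The matching lower bound, Theorem~\ref{thm:lower}, is proved in Appendix~\ref{app:lower}.

\begin{thebibliography}{99}\small

\bibitem{ACD13} E.~Arias-Castro, E.~J.~Cand\`es, and M.~A.~Davenport. On the fundamental limits of adaptive sensing. \emph{IEEE Transactions on Information Theory}, 59, 2013.

\bibitem{ALT21} S.~Assadi, S.~C.~Liu, and R.~E.~Tarjan. An auction algorithm for bipartite matching in streaming and massively parallel computation models. In \emph{SOSA}, 2021.

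\bibitem{BV14} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. In \emph{SODA}, 2014.

\bibitem{Ber88} D.~P.~Bertsekas. The auction algorithm: A distributed relaxation method for the assignment problem. \emph{Annals of Operations Research}, 14, 1988.

\bibitem{DW92} A.~W.~M.~Dress and W.~Wenzel. Valuated matroids. \emph{Advances in Mathematics}, 93, 1992.

\bibitem{FY03} S.~Fujishige and Z.~Yang. A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research}, 28, 2003.

\bibitem{FZ95} S.~Fujishige and X.~Zhang. An efficient cost scaling algorithm for the independent assignment problem. \emph{Journal of the Operations Research Society of Japan}, 38, 1995.

\bibitem{GT89} H.~N.~Gabow and R.~E.~Tarjan. Faster scaling algorithms for network problems. \emph{SIAM Journal on Computing}, 18, 1989.

\bibitem{GS99} F.~Gul and E.~Stacchetti. Walrasian equilibrium with gross substitutes. \emph{Journal of Economic Theory}, 87, 1999.

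\bibitem{HK26} C.-C.~Huang and Y.~Kobayashi. Auction-based algorithms for matroid intersection: Near-linear query complexity and constant-pass semi-streaming. arXiv:2609.38685, 2026.

\bibitem{IS02} S.~Iwata and M.~Shigeno. Conjugate scaling algorithm for Fenchel-type duality in discrete convex optimization. \emph{SIAM Journal on Optimization}, 13, 2002.

\bibitem{KS26} Y.~Kawase and R.~Sato. A weakly group strategy-proof and Pareto-stable matching mechanism with two-sided indifferences under gross substitutes. arXiv:2610.30807, 2026.

\bibitem{KC82} A.~S.~Kelso, Jr.\ and V.~P.~Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50, 1982.

\bibitem{KQBS20} R.~Kupfer, S.~Qian, E.~Balkanski, and Y.~Singer. The adaptive complexity of maximizing a gross substitutes valuation. In \emph{NeurIPS}, 2020.

\bibitem{Mur96} K.~Murota. Valuated matroid intersection I: Optimality criteria; II: Algorithms. \emph{SIAM Journal on Discrete Mathematics}, 9, 1996.

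\bibitem{Mur03} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{MT03} K.~Murota and A.~Tamura. Application of M-convex submodular flow problem to mathematical economics. \emph{Japan Journal of Industrial and Applied Mathematics}, 20, 2003.

\bibitem{NS06} N.~Nisan and I.~Segal. The communication requirements of efficient allocations and supporting prices. \emph{Journal of Economic Theory}, 129, 2006.

\bibitem{OA92} J.~B.~Orlin and R.~K.~Ahuja. New scaling algorithms for the assignment and minimum mean cycle problems. \emph{Mathematical Programming}, 54, 1992.

\bibitem{PW20} R.~Paes Leme and S.~C.-W.~Wong. Computing Walrasian equilibria: Fast algorithms and structural properties. \emph{Mathematical Programming}, 179, 2020. Preliminary version in \emph{SODA}, 2017; arXiv:1511.04032.

\bibitem{SI95} M.~Shigeno and S.~Iwata. A dual approximation approach to weighted matroid intersection. \emph{Operations Research Letters}, 18, 1995.

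\bibitem{Ter26a} T.~Terao. A faster auction algorithm for weighted matroid intersection. arXiv:2610.00920, 2026.

\bibitem{Ter26b} T.~Terao. Nearly-linear query algorithm for submodular maximization subject to a matroid constraint. arXiv:2611.05021, 2026.

\bibitem{ZH23} D.~W.~Zheng and M.~Henzinger. Multiplicative auction algorithm for approximate maximum weight bipartite matching. In \emph{IPCO}, 2023.

\end{thebibliography}

\appendix

\section{Omitted Proof: The Lower Bound}\label{app:lower}

A query to an additive valuation is a linear measurement of the item values. We hide a few large values in Gaussian noise and use a divergence argument of the kind developed for adaptive sensing by Arias-Castro, Cand\`es, and Davenport~\cite{ACD13}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let the algorithm make at most $Q$ queries. Put $\mu=\sqrt{2\ln(20mn)}$ and $\Lambda=40\mu$. For each buyer--item pair $k=(i,y)$, independently draw a standard Gaussian $\xi_k$ and a bit $\sigma_k$ with $\Pr[\sigma_k=1]=1/m$. Give buyer $i$ the additive valuation in which item $y$ has value
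\[
c_k=\mu+\xi_k+\Lambda\sigma_k .
\]
On inputs with negative values, we stop the algorithm after at most $Q$ queries and let it return an arbitrary allocation if necessary.

Let $F_k$ be the event that $y$ is allocated to $i$. Let $X$ count the pairs $k$ for which $\sigma_k=1$ and $F_k$ occurs. Let $Y$ count the items that belong to some pair with $\sigma_k=1$.

\subparagraph*{A Lower Bound on $\E[X]$.}
With probability at least $0.9$, every $\xi_k$ has absolute value at most $\mu$. This event is independent of the bits $\sigma_k$. On this event, all values are nonnegative, the optimum is at least $\Lambda Y$, and the algorithm's welfare is at most $2\mu n+\Lambda X$. Since $\E[Y]\ge(1-1/e)n\ge0.63n$, the approximation guarantee implies
\[
2\mu n+\Lambda\,\E[X]\ge\tfrac12\cdot0.9\cdot0.63\,\Lambda n .
\]
Hence $\E[X]\ge0.23n$.

\subparagraph*{An Upper Bound on $\E[X]$.}
Apply Gram--Schmidt orthogonalization to the queries, viewed as vectors in $\R^{mn}$. Given the earlier answers, the $t$-th answer is equivalent to $\ip{u_t}{c}$, where $u_t$ is zero or a unit vector orthogonal to $u_1,\dots,u_{t-1}$. Put $w_k=\sum_tu_t(k)^2$. Then $\sum_kw_k\le Q$.

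Fix $k$, the algorithm's random bits, and all $\sigma_{k'}$ with $k'\ne k$. Conditional on $\sigma_k$ and the earlier answers, $\ip{u_t}{c}$ is Gaussian with variance one whenever $u_t\ne0$. Its means under $\sigma_k=0$ and $\sigma_k=1$ differ by $\Lambda u_t(k)$.

Let $\Delta_k$ be the Kullback--Leibler divergence of the output distribution given $\sigma_k=0$ from that given $\sigma_k=1$. The chain rule and the data-processing inequality give
\[
\Delta_k\le\frac{\Lambda^2}{2}\,\E[w_k\mid\sigma_k=0]\le\Lambda^2\,\E[w_k],
\]
where the second inequality uses $\Pr[\sigma_k=0]\ge1/2$. By Pinsker's inequality,
\[
\Pr[F_k\mid\sigma_k=1]\le\Pr[F_k\mid\sigma_k=0]+\sqrt{\Delta_k/2}\le2\Pr[F_k]+\Lambda\sqrt{\E[w_k]/2}.
\]
We multiply by $1/m$ and sum over all $mn$ pairs. Since $\sum_k\Pr[F_k]\le n$, the Cauchy--Schwarz inequality yields
\[
\E[X]\le\frac{2n}{m}+\Lambda n\sqrt{\frac{Q}{2mn}} .
\]
For $m\ge100$, the two bounds on $\E[X]$ imply $Q\ge2mn\,(0.21/\Lambda)^2=\Omega(mn/\log(mn))$.
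\end{proof}

\end{document}
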